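\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Epochal relaxation for disparate masses]{Measure Solutions of the
Boltzmann Equation for a Mixture with Disparate Masses: Epochal Relaxation
to Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

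\begin{abstract}
We study the spatially homogeneous Boltzmann system for two species of hard
spheres with small mass ratio $\e^2$. Grad predicted that such a gas reaches
equilibrium in three epochs: the light species becomes Maxwellian, then the
heavy species does so at a different temperature, and only then do the two
temperatures equalize. We prove this for initial measures with finite third
moments, without assuming regularity, finite entropy or closeness to
equilibrium. The estimates hold in weighted total variation for all times,
and the two-temperature description is accurate to the order of the mass
ratio. We also determine the exponential rate of convergence to the global
equilibrium up to a relative error $O(\e^2)$. The proof rests on the
smoothing effect of the iterated gain operator, which we show to persist
when many collisions with the other species separate the two gains.
\end{abstract}

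\maketitle
\tableofcontents

\section{Introduction}

When a light molecule hits a heavy one, very little energy is exchanged. In
a mixture of a light and a heavy gas, each species can therefore settle at
its own temperature long before the mixture is in equilibrium. This
\emph{epochal relaxation} was predicted by Grad \cite{Gr60}. It underlies the
two-temperature models of gases and plasmas, and it has been worked out by
formal methods \cite{Morse,DL}. To our knowledge it has not been proved for
solutions of the nonlinear Boltzmann system that start far from equilibrium.

We give a proof for hard spheres in the spatially homogeneous case. The
starting point is the method of Lu and Mouhot \cite{LM2} for a single gas,
which builds on \cite{MW,Ab}. One collision does not smooth a measure, but
successive collisions do. An iterated Duhamel formula then splits a measure
solution into a regular part and an exponentially small remainder, and moment
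production makes the splitting uniform in the data. In a mixture, a heavy
molecule undergoes about $1/\e$ collisions with light molecules between two
collisions with its own kind, and their effect is not small in total
variation. We show that the splitting survives uniformly in $\e$, because
each of these collisions acts as an affine map that is almost an isometry.

\subsection{The Boltzmann system for a binary mixture}

Let $\jb x=(1+|x|^2)^{1/2}$, and let $\B_k$ be the space of real Borel
measures on $\R^3$ with $\|u\|_k=\int\jb x^k\dd|u|<\infty$. We identify an
integrable function with the measure it defines. We write $\Psi_\#u$ for the
image of $u$ under a map $\Psi$, and $D_cu$ for its image under $x\mapsto cx$.
The symbol $\E$ denotes the Haar average over $R\in SO(3)$.

Suppose that a hard sphere of velocity $x$ meets a partner of velocity $y$
which carries the fraction $\alpha$ of their total mass. Since the scattering
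is isotropic, its new velocity is
\begin{equation}\label{rule}
x'=x+\alpha(R-I)(x-y)
\end{equation}
with $R$ Haar distributed. The gain term, the collision frequency and the
collision operator are given by
\begin{gather*}
\int\varphi\dd Q^+_\alpha(u,\Gamma)=\iint|x-y|\,\E\varphi(x')\dd u(x)\dd\Gamma(y),\\
\nu_\Gamma(x)=\int|x-y|\dd\Gamma(y),\qquad
Q_\alpha(u,\Gamma)=Q_\alpha^+(u,\Gamma)-\nu_\Gamma u .
\end{gather*}
Both parts of $Q_\alpha$ have $\B_k$ norm at most
$C_k(\|u\|_{k+1}\|\Gamma\|_0+\|u\|_0\|\Gamma\|_{k+1})$. The usual Boltzmann
operator is $Q=Q_{1/2}$, and its gain term $Q^+$ is symmetric. The Lorentz
operator, which describes scattering by fixed obstacles, is
$\cS u=Q_1(u,\delta_0)$.

Let the masses be $\e^2$ and $1$, and put $\mu=(1+\e^2)^{-1}$. We write the
velocity of a light molecule as $v/\e$ and that of a heavy one as $w$, and
denote the laws of $v$ and $w$ by $F_t$ and $G_t$. In the time unit of the
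light species the Boltzmann system is
\begin{equation}\label{B}
\begin{cases}
\partial_tF=a_LQ(F,F)+n_HQ_L(F,G),\\
\partial_tG=\e a_HQ(G,G)+n_LQ_H(G,F),
\end{cases}
\end{equation}
where
\[
Q_L(F,G)=Q_\mu(F,D_\e G),\qquad Q_H(G,F)=\e\,Q_{1-\mu}(G,D_{1/\e}F).
\]
The number fractions $n_L,n_H>0$ have sum $1$, and $a_L,a_H>0$ are determined
by them and by the diameters. These four constants are fixed. A collision
between unlike molecules has rate $|z|$, where $z=v-\e w$, and outcome
\begin{equation}\label{cross}
v'=\mu(\e^2I+R)v+\e\mu(I-R)w,\qquad w'=\mu(I+\e^2R)w+\e\mu(I-R)v .
\end{equation}
This map is orthogonal on $\R^6$. It fixes $w+\e v$ and sends $z$ to $Rz$.

\subsection{The definition of the solutions}

\begin{definition}\label{def}
A \emph{solution} of \eqref{B} is a pair of families of probability measures
$F,G\in C([0,\infty);\B_2)\cap C^1((0,\infty);\B_2)$ which satisfy \eqref{B}
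for $t>0$ and whose third moments are bounded on bounded time intervals.
\end{definition}

We shall often use Kato's inequality. Let $u$ be piecewise $C^1$ in $\B_k$
with values in $\B_{k+1}$. Suppose that $\partial_su=\K u-\nu u+Z$, where
$\K=Q_\alpha(\cdot,\Gamma)$ and $0\le\nu\le C\jb x$. Then for almost every $s$
\begin{equation}\label{kato}
\frac{\rm d}{{\rm d}s}\|u\|_k\le
\int\big(\K^*\jb\cdot^k-\nu\jb\cdot^k\big)\dd|u|+\|Z\|_k ,
\end{equation}
where $\K^*\varphi(x)=\int|x-y|\,\E[\varphi(x')-\varphi(x)]\dd\Gamma(y)$.
To see this, expand the norm of $(1-h\nu-h\nu_\Gamma)u$ as $h\downarrow0$ by
dominated convergence, and use the triangle inequality for the other terms.

\subsection{Recall of classical results}

Let $M_\theta=(2\pi\theta)^{-3/2}e^{-|x|^2/2\theta}$. We use three known facts.
\begin{itemize}
\item[(A)] If $q$ stays bounded in $L^2$ with support in a fixed ball, then
$Q^+(q,q)$ stays bounded in $H^1$. This is Lions' regularity theorem
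\cite{Li}, in the form of \cite{BD,Lu}; see \cite[Lemma 3.2]{LM2}.
\item[(B)] The operator $\mathcal L_\theta u=Q(u,M_\theta)+Q(M_\theta,u)$ is
self-adjoint and nonpositive on $L^2(M_\theta^{-1})$. Its kernel is spanned by
$M_\theta$, $x_iM_\theta$, $|x|^2M_\theta$, and
$\mathcal L_\theta+\nu_{M_\theta}$ is compact \cite{Ca,Gr63}.
\item[(C)] Let $p$ be a probability density with finite energy. If
$p(x')p(y')=p(x)p(y)$ for almost every collision of equal masses, then $p$ is
a translate of some $M_\theta$; see \cite{Vi}.
\end{itemize}

\subsection{Normalization}

Let $\bar v$ and $\bar w$ be the means of $F_t$ and $G_t$. The momentum
$\e n_L\bar v+n_H\bar w$ is conserved, and by a Galilean transformation we
take it to be zero. We define
\[
\theta_L(t)=\frac13\int|v|^2\dd F_t,\qquad
\theta_H(t)=\frac13\int|w|^2\dd G_t .
\]
The quantity $\bar T=n_L\theta_L+n_H\theta_H$ is conserved. Fix $A\ge1$. We
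call a pair of probability measures $(F_0,G_0)$ \emph{admissible} if it has
zero total momentum and
\[
\|F_0\|_3+\|G_0\|_3\le A,\qquad \theta_L(0)\ge1/A,\qquad\theta_H(0)\ge1/A .
\]
The two-temperature model associated with these data is
\begin{equation}\label{ode}
\begin{cases}
T_L'=\kappa\,n_H\sqrt{T_L}\,(T_H-T_L),&T_L(0)=\theta_L(0),\\
T_H'=\kappa\,n_L\sqrt{T_L}\,(T_L-T_H),&T_H(0)=\theta_H(0),
\end{cases}
\qquad\kappa=\frac{16}3\sqrt{\frac2\pi}.
\end{equation}
Both $T_L$ and $T_H$ converge monotonically to $\bar T$.

\subsection{Main results}

The first result describes the three epochs.

\begin{theorem}[Epochal relaxation]\label{th1}
There are $\e_0,\lambda,C>0$, depending only on $A,a_L,a_H,n_L,n_H$, with the
following property. For $0<\e\le\e_0$ and admissible data, \eqref{B} has a
unique solution, and for all $t\ge0$
\begin{align}
\|F_t-M_{T_L(\e^2t)}\|_2&\le C\big(e^{-\lambda t}+\e^2e^{-\lambda\e^2t}\big),
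\label{main1}\\
\|G_t-M_{T_H(\e^2t)}\|_2&\le C\big(e^{-\lambda\e t}+\e^2e^{-\lambda\e^2t}\big).
\label{main2}
\end{align}
\end{theorem}

The second result bounds the distance to the global equilibrium from above
and from below.

\begin{theorem}[Rate of convergence to equilibrium]\label{th2}
In the setting of Theorem~\ref{th1}, put $\gamma=\kappa\sqrt{\bar T}\,\e^2$
and $d_0=|\theta_L(0)-\theta_H(0)|$. Then for all $t\ge0$
\[
\frac{d_0-C\e^2}{C}\,e^{-(\gamma+C\e^4)t}\le
\|F_t-M_{\bar T}\|_2+\|G_t-M_{\bar T}\|_2\le Ce^{-(\gamma-C\e^4)t}.
\]
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item The data may be purely atomic. For example, $F_0$ may be a single beam
$\delta_{v_0}$ with $v_0\ne0$, whose kinetic energy is counted in
$\theta_L(0)$.
\item Neither $\e_0$ nor the other constants depend on the shape of the data.
Our proof uses compactness, so it does not give numerical values for
$\e_0,\lambda,C$.
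\item We treat only hard spheres. Long-range interactions and spatial
dependence are not covered.
\end{enumerate}
\end{remarks}

The dynamics inside the first two epochs can also be identified. It is
nontrivial on each scale, so the scales $1$ and $1/\e$ in
\eqref{main1}--\eqref{main2} cannot be shortened.

\begin{corollary}\label{cor}
Let $\e\to0$ along a sequence, and let admissible data $(F_0^\e,G_0^\e)$
converge narrowly to $(F^0_0,G^0_0)$. Then $F^\e_t\to F^0_t$ and
$G^\e_{s/\e}\to G^0_s$ narrowly for all $t,s\ge0$, where
\[
\partial_tF^0=a_LQ(F^0,F^0)+n_H\cS F^0,\qquad \partial_sG^0=a_HQ(G^0,G^0).
\]
\end{corollary}

\begin{proof}
Let $\varphi\in C_b^2$. By \eqref{cross}, Taylor's formula and the third
moment bound of Lemma~\ref{mom},
\[
\Big|\int\varphi\dd\big(Q_L(F,G)-\cS F\big)\Big|\le C_\varphi\e,\qquad
\Big|\int\varphi\dd Q_H(G,F)\Big|\le C_\varphi\e\Big(\Big|\int|v|v\dd F\Big|+\e\Big).
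\]
By \eqref{main1}, the integral of the second quantity over $[0,s/\e]$ is at
most $C_\varphi\e(1+s)$. So the two families are narrowly equicontinuous, and
their limit points solve the stated equations. The limits inherit the bounds
of Lemma~\ref{mom}, and hence have the regularity of Definition~\ref{def}.
They are unique by Step~1 in the proof of that lemma, since
$\cS^*\jb\cdot^2=0$.
\end{proof}

\subsection{Previous results and references}

The exchange rate between two Maxwellians that appears in \eqref{ode} is
classical \cite{Morse}. Degond and Lucquin-Desreux \cite{DL} derived the
hierarchy of time scales by expanding the collision operators in $\e$, and
their formal picture is the basis of asymptotic-preserving schemes
\cite{GJL}. For fixed masses, the Cauchy problem for homogeneous mixtures is
treated in \cite{GP}, and exponential stability of the equilibrium in
\cite{BrD}. These works do not address the limit $\e\to0$.

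The closest rigorous results for that limit that we know concern other
regimes. Charles and Desvillettes \cite{CD} obtain a Vlasov--Boltzmann model
for dust in a gas on bounded time intervals, using a Povzner inequality
adapted to a vanishing mass ratio. Flynn and Guo \cite{FG} prove a massless
electron limit for the Vlasov--Poisson--Landau system with electrons near a
Maxwellian. Neither result describes the equalization of the temperatures.

For a single gas, exponential convergence at the sharp rate is due to Mouhot
\cite{Mo} for functions and to Lu and Mouhot \cite{LM2} for measures. Solutions
close to a slowly heated or cooled Maxwellian have been studied for weakly
inelastic collisions \cite{MM} and under shear \cite{Ke,DuL}. Our
Section~\ref{s4} follows the factorization method of \cite{Mo,GMM}.

\subsection{Strategy and plan of the paper}

In Section~\ref{s2} we prove moment bounds that are uniform in $\e$, and we
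expand the operators $Q_L$ and $Q_H$. The outcome is that each species, in its
own time unit, solves a Boltzmann equation with an additional jump operator.
On smooth functions this operator is close to a multiple of $\cS$ (zero for
the heavy species), but on measures it is not. Section~\ref{s3} proves a
positive decomposition for such equations, and deduces that their solutions
enter any prescribed neighborhood of a Maxwellian after a universal time.
Section~\ref{s4} gives exponential decay in that neighborhood. In
Section~\ref{s5} we apply these results to the light species and then to the
heavy one, and we close the estimates with the equation for the temperatures.

\section{Estimates of the Moments and of the Collision Operators}\label{s2}

In this section and in Section~\ref{s5} the data are admissible, $\e$ is
small, and $c,C>0$ depend only on $A,a_L,a_H,n_L,n_H$.

\begin{lemma}\label{mom}
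There is a unique solution of \eqref{B}. It satisfies
$\|F_t\|_3+\|G_t\|_3\le C$ and, for $3\le p\le6$,
\[
\|F_t\|_p\le C(1+t^{2-p}),\qquad \|G_t\|_p\le C\big(1+(\e t)^{2-p}\big).
\]
In particular,
\begin{equation}\label{small}
\int|\e w|^p\dd G_t\le C\e^2\qquad(t\ge1,\ 2\le p\le6).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} For two solutions put
$N=n_L\|F-\tilde F\|_2+n_H\|G-\tilde G\|_2$. Write
\[
F\otimes G-\tilde F\otimes\tilde G=(F-\tilde F)\otimes G+\tilde F\otimes(G-\tilde G),
\]
do the same for the self-collisions, and apply \eqref{kato}. In each term let
$x$ be the variable of the factor that is a difference, and $y$ that of the
other factor. By conservation of energy the weights combine into
$\jb{x'}^2+\jb{y'}^2-\jb x^2+\jb y^2=2\jb y^2$. Hence $\dot N\le CmN$, where
$m$ is the sum of the four third moments. This argument of Di Blasio \cite{DB}
gives uniqueness.

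For $p\ge3$ we have
\begin{equation}\label{pov0}
(\jb x+\jb y)\big[(\jb x^2+\jb y^2)^{p/2}-\jb x^p-\jb y^p\big]
\le C_p\big(\jb x^p\jb y+\jb x\jb y^p\big).
\end{equation}
Take compactly supported data and cut the collision rates off at level $n$.
Picard iteration gives a global positive solution. By \eqref{pov0}, all its
moments are bounded on bounded time intervals, uniformly in $n$. For two levels
$n\le n'$ the preceding computation gives $\dot N\le C(N+1/n)$ on such
intervals. So these solutions converge to a solution with all moments finite.

General data are limits in $\B_3$ of compactly supported ones. Step~2 does not
use the condition on the momentum, so its bounds apply to the approximating
solutions. These converge in $\B_2$ by the estimate on $N$, and the bounds
pass to the limit. The limit is continuous in $\B_5$ for $t>0$, so it is $C^1$
in $\B_4$ there.

\emph{Step 2.} In a collision of equal masses, $\jb{x'}^2$ is uniformly
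distributed on a subinterval of $[0,\jb x^2+\jb y^2]$ with the same midpoint.
Convexity gives the Povzner inequality (see \cite{Bo})
\begin{equation}\label{pov}
2\,\E\jb{x'}^p\le\frac4{p+2}\big(\jb x^2+\jb y^2\big)^{p/2}.
\end{equation}
Together with \eqref{pov0} and $|x-y|\ge\jb x-\jb y$, it yields
$\int\jb x^p\dd Q(P,P)\le-c\|P\|_{p+1}+C\|P\|_p$ for $P=F,G$.
By \eqref{cross},
\[
\jb{v'}\le\jb v+2\e|w|,\qquad \jb{w'}\le\jb w+2\e|v| .
\]
So $\ell_p=\|F\|_p$ and $h_p=\|G\|_p$ satisfy
\begin{align*}
\dot\ell_p&\le-c\ell_{p+1}+C\ell_p+C\e^ph_p+C\e^{p+1}h_{p+1},\\
\dot h_p&\le\e(-ch_{p+1}+Ch_p)+C\e^p\ell_{p+1}.
\end{align*}
Put $Y_1=h_p+\e\ell_p$ and $Y_2=\ell_p+\e^{p-1}h_p$. For small $\e$ we get
\[
\dot Y_1\le\e(C-ch_{p+1}-c\ell_{p+1}),\qquad
\dot Y_2\le C-c\ell_{p+1}-c\e^ph_{p+1}.
\]
Let $q=(p-1)/(p-2)$. The energy is bounded, so H\"older's inequality gives
$\ell_{p+1}\ge c\ell_p^q$ and $h_{p+1}\ge ch_p^q$. Since $(p-1)q\ge p$, we obtain
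$\dot Y_1\le\e(C-cY_1^q)$ and $\dot Y_2\le C-cY_2^q$. All the bounds follow.
\end{proof}

We introduce the notation
\[
f=F-M_{\theta_L},\qquad g=G-M_{\theta_H},\qquad d=\theta_L-\theta_H .
\]
Thus $\theta_L=\bar T+n_Hd$ and $\theta_H=\bar T-n_Ld$. The measures $f$ and
$g$ have zero mass and zero energy, and
\begin{equation}\label{mean}
|\bar w|\le C\e\|f\|_1 .
\end{equation}
Let $t^\sharp\le\infty$ be the first time at which $\min\{\theta_L,\theta_H\}$
equals $1/(2A)$. We shall see in Section~\ref{s5} that $t^\sharp=\infty$.

\begin{lemma}\label{exch}
For $0<t<t^\sharp$ we have
\begin{equation}\label{deq}
\dot d=-\kappa\e^2\sqrt{\theta_L}\,d+\mathcal E,\qquad
|\mathcal E|\le C\big(\e^2\|f\|_3+\e^3\|g\|_3+\e^4|d|\big).
\end{equation}
In particular $t^\sharp\ge c\,\e^{-2}$. Moreover $\nu_{G_t}\ge c$ for
$t<t^\sharp$, and $\nu_{F_t}\ge c$ for $1\le t<t^\sharp$.
\end{lemma}

\begin{proof}
By \eqref{cross}, the energy transferred in a collision is
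\begin{equation}\label{Delta}
\Delta=|v'|^2-|v|^2=|w|^2-|w'|^2=2\e\mu^2(w+\e v)\cdot(R-I)z .
\end{equation}
Since $\E R=0$, it follows that
\[
\dot d=-\tfrac23\e\mu^2\X(F,G),\qquad
\X(F,G)=\iint|z|\,z\cdot(w+\e v)\dd F\dd G .
\]
The map $x\mapsto|x|x$ has the Lipschitz Jacobian
$\mathsf D(x)=|x|I+x\otimes x/|x|$. Therefore
\begin{equation}\label{expand}
|z|\,z\cdot(w+\e v)=|v|\,v\cdot w+\e\big(|v|^3-w\cdot\mathsf D(v)w\big)
+O(\e^2\jb v^2\jb w^3).
\end{equation}
We use \eqref{mean}, the isotropy of $M_{\theta_L}$, and the vanishing mass
and energy of $g$. This gives
\begin{equation}\label{Xb}
|\X(f,G)|+|\X(f,g)|\le C\e\|f\|_3,\qquad|\X(M_{\theta_L},g)|\le C\e^2\|g\|_3 .
\end{equation}
Under $M_{\theta_L}\otimes M_{\theta_H}$, the vector $z$ is Gaussian with
variance $\vartheta=\theta_L+\e^2\theta_H$ in each component. The conditional
mean of $w+\e v$ given $z$ is $\e d\,z/\vartheta$. Hence
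$\X(M_{\theta_L},M_{\theta_H})=8\sqrt{2/\pi}\,\e\sqrt\vartheta\,d$. This proves
\eqref{deq}, and with it $|\dot d|\le C\e^2$.

For a probability measure $P$, the triangle and Cauchy--Schwarz inequalities
give
\[
2\nu_P\ge\iint|x-y|\dd P\dd P\ge
\Big(\iint|x-y|^2\dd P\dd P\Big)^2\Big/\iint|x-y|^3\dd P\dd P .
\]
So it suffices to bound the variances from below. That of $G$ is
$3\theta_H-O(\e^2)$. That of $F$ is $V=3\theta_L-|\bar v|^2$, and
\[
\frac{{\rm d}\bar v}{{\rm d}t}=-n_H\mu\iint|z|z\dd F\dd G
=-n_H|\bar v|\bar v+O(\sqrt V+\e).
\]
Thus $\dot V\ge2n_H(3\theta_L-V)^{3/2}-C\sqrt V-C\e$. This is at least $c$
whenever $V$ is below a fixed small constant, so $V\ge c$ for $t\ge1$.
\end{proof}

For test functions $\varphi$ and smooth densities $\psi$ we use the norms
\[
[\varphi]=\max_{j\le2}\sup_x\jb x^{j-4}|\nabla^j\varphi|,\qquad
\tn\psi=\max_{j\le2}\sup_x\jb x^{10}|\nabla^j\psi| .
\]

\begin{lemma}\label{cons}
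Let $1\le t<t^\sharp$, $[\varphi]\le1$ and $\tn\psi\le1$. Then
\begin{align*}
|Q_L(\cdot,G)^*\varphi-\cS^*\varphi|&\le C\e\jb x^5,&
\|Q_L(\psi,G)-\cS\psi\|_4&\le C\e^2,\\
|Q_H(\cdot,F)^*\varphi|&\le C\e(\|f\|_2+\e)\jb x^5,&
\|Q_H(\psi,F)\|_4&\le C\e(\|f\|_2+\e).
\end{align*}
\end{lemma}

\begin{proof}
We have $\big||z|-|v|\big|\le\e|w|$ and $|v'-Rv|\le2\e^2|v|+2\e|w|$. With
\eqref{small}, this gives the first bound on $\varphi$. Since
$w'-w=\e\mu(I-R)z$, Taylor's formula gives
\[
|Q_H(\cdot,F)^*\varphi(w)|\le\e\jb w^3\Big|\int|z|z\dd F\Big|
+C\e^2\int|z|^3(\jb w+|v|)^2\dd F .
\]
Here $\int|z|z\dd F=\int|v|v\dd f+O(\e\jb w^2)$. The second bound on $\varphi$
follows.

For the bounds on $\psi$, let $\Psi x=x+Bx+b$ with $|B|\le1/2$. We expand
first in $B$, and then in $b$ separately for $|b|\le1$ and $|b|>1$. This gives
\begin{equation}\label{tay}
\|\Psi_\#q-q+b\cdot\nabla q\|_4\le
C\big(|B|\jb b^4+|b|^2+|b|^4\big)\sum_{j\le2}\|\nabla^jq\|_5 .
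\end{equation}
For $q=|\cdot-y|\psi$ the sum is at most $C\jb y$, because $|x-y|^{-1}$ is
locally integrable.

By \eqref{cross}, $Q_H(\psi,\delta_v)=\E\Psi_\#q-q$ with $q=\e|\cdot-v/\e|\psi$,
$B=\e^2\mu(R-I)$ and $b=\e\mu(I-R)v$. Since
$\|\nabla q-|v|\nabla\psi\|_4\le C\e$, we obtain
\begin{equation}\label{QH}
\|Q_H(\psi,\delta_v)+\e|v|\,v\cdot\nabla\psi\|_4\le C\e^2\jb v^5 .
\end{equation}
Next let $y=\e w$. Then $Q_L^+(\psi,\delta_w)=\E\Psi_\#q$ with
$q=R_\#(|\cdot-y|\psi)$, $B=\e^2\mu(R^{-1}-I)$ and $b=\mu(I-R)y$. We use
\eqref{tay} together with
\[
\Big||x-y|-|x|+\frac{x\cdot y}{|x|}\Big|\le\frac{|y|^2}{|x|},\qquad
\big|\nabla_x(|x-y|-|x|)\big|\le\frac{2|y|}{|x|},
\]
and collect the terms that are linear in $y$. We find a vector-valued function
$\mathcal D\psi$, independent of $w$, with $\|\mathcal D\psi\|_4\le C$ and
\begin{equation}\label{QL}
\|Q_L(\psi,\delta_w)-\cS\psi-\e w\cdot\mathcal D\psi\|_4
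\le C\big(\e^2+|\e w|^2+|\e w|^5\big).
\end{equation}
It remains to integrate \eqref{QH} against $F$ and \eqref{QL} against $G$,
using \eqref{small} and \eqref{mean}.
\end{proof}

The last lemma of this section measures how far the two Maxwellians are from
solving \eqref{B}.

\begin{lemma}\label{src}
Put
\[
Z_L=n_HQ_L(M_{\theta_L},G)-\partial_tM_{\theta_L},\qquad
Z_H=n_LQ_H(M_{\theta_H},F)-\partial_tM_{\theta_H}.
\]
For $1\le t<t^\sharp$ we have
\begin{align*}
\|Z_L\|_4&\le C\e^2\min\{1,\ \|f\|_5+\|g\|_5+|d|\},\\
\|Z_H\|_4&\le C\big(\e\|f\|_5+\e^3\|g\|_5+\e^3|d|\big).
\end{align*}
\end{lemma}

\begin{proof}
The term $\partial_tM_{\theta_L}$ is controlled by \eqref{deq}. Since
$\cS M_{\theta_L}=0$, Lemma~\ref{cons} gives $\|Z_L\|_4\le C\e^2$. Since
$Q_L(M_\theta,M_\theta)=0$, we may replace $G$ in $Z_L$ by $G-M_{\theta_L}$.
This measure has zero mass and mean $\bar w$, so \eqref{QL} and \eqref{mean}
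give the other bound on $Z_L$.

By \eqref{QH}, $\|Q_H(M_{\theta_H},f)\|_4\le C\e\|f\|_5$. The orthogonality of
\eqref{cross} gives
\[
Q_H(M_{\theta_H},M_{\theta_L})(w)=M_{\theta_H}(w)\int|z|\,
\E\big(e^{\zeta\Delta}-1\big)M_{\theta_L}(v)\dd v,\qquad
\zeta=\frac d{2\theta_L\theta_H}.
\]
Let $r^2=1+|v|^2+|w|^2$. By \eqref{Delta} we have $|\Delta|\le C\e r^2$. So we
may replace $e^{\zeta\Delta}-1$ by $\zeta\Delta+\zeta^2\Delta^2/2$, with an
error $O(\e^3|d|)$ in $\B_4$. For the linear term we use \eqref{expand}. For
the quadratic term we use
\[
|z|\Delta^2=4\e^2|v|\,\big(w\cdot(R-I)v\big)^2+O(\e^3r^5).
\]
By isotropy, each term contributes an affine function of $|w|^2$ times
$M_{\theta_H}$, up to $O(\e^3|d|)$. The function $\partial_tM_{\theta_H}$ has
the same form. Hence there are numbers $c_1,c_2$ such that
\[
\|Z_H-(c_1+c_2|w|^2)M_{\theta_H}\|_4\le C\big(\e\|f\|_5+\e^3|d|\big).
\]
Now $Z_H$ has zero mass, and by \eqref{B} and \eqref{Delta}
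\[
\int|w|^2\dd Z_H=-n_L\int|w|^2\dd Q_H(g,F)=-2n_L\e\mu^2\X(F,g).
\]
By \eqref{Xb} this is $O(\e^2\|f\|_3+\e^3\|g\|_3)$. These two moments bound
$c_1$ and $c_2$, and the lemma follows.
\end{proof}

\section{Iteration and Decomposition of Perturbed Solutions}\label{s3}

We now treat both species at once. Fix $\Lambda\ge1$ and $0\le\beta\le\Lambda$.
In this section and the next, constants depend only on $\Lambda$ and $\beta$.

\begin{definition}
Let $0\le\eta\le1$. An \emph{$\eta$-perturbed solution} on an interval is a
family of probability measures $P_s$, of class $C^1$ in $\B_4$, such that
\begin{equation}\label{P}
\partial_sP=Q(P,P)+\K_sP,\qquad\K_s=Q_\alpha(\cdot,\Gamma_s).
\end{equation}
Here $\alpha\in[0,1]$, the positive measures $\Gamma_s$ are continuous in
$\B_5$, and the following conditions hold for all $s$.
\begin{itemize}
\item[(P1)] $\|P_s\|_6\le\Lambda$ and $\nu_{P_s}\ge1/\Lambda$. If $\beta=0$,
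then $|\int x\dd P_s|\le\eta$.
\item[(P2)] $\|\Gamma_s\|_0\le\Lambda$, and $\chi=(1-2\alpha)^{-2}-1$ satisfies
$\chi\le1$ and $\chi\int|y|\dd\Gamma_s\le\Lambda$.
\item[(P3)] $|\K_s^*\varphi-\beta\cS^*\varphi|\le\eta[\varphi]\jb x^5$ and
$\|\K_s\psi-\beta\cS\psi\|_4\le\eta\tn\psi$ for all $\varphi,\psi$.
\end{itemize}
\end{definition}

Put $\theta(s)=\frac13\int|x|^2\dd P_s$. By (P1), $\theta$ stays in a fixed
compact interval $J\subset(0,\infty)$. Since $\cS^*$ annihilates radial
functions, (P3) gives
\begin{equation}\label{lyap}
\K_s^*\jb\cdot^4\le C\eta\jb\cdot^5,\qquad|\theta'|\le C\eta .
\end{equation}
A $0$-perturbed solution is a solution of $\partial_sP=Q(P,P)+\beta\cS P$ that
satisfies (P1) with $\eta=0$; one takes $\alpha=1$ and $\Gamma=\beta\delta_0$.

For an invertible affine map $\Psi$, let $\omega(\Psi)$ be the operator norm
of the inverse of its linear part. When $\Psi$ is the identity, the next lemma
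is a form of the hard-sphere estimate of \cite{Ab}, extended in
\cite[Section~2]{LM2}. The slicing by planes goes back to Carleman \cite{Ca}.

\begin{lemma}\label{gain}
Let $P_1,P_2,P_3$ be probability measures in $\B_2$, and let $\Psi_1,\Psi_2$
be invertible affine maps. Then for every Borel set $E$
\[
\Big[(\Psi_2)_\#Q^+\big((\Psi_1)_\#Q^+(P_1,P_2),P_3\big)\Big](E)
\le C\,\omega(\Psi_1)\,\omega(\Psi_2)^2\,|E|^{2/3}.
\]
\end{lemma}

\begin{proof}
The measure $Q^+(\delta_x,\delta_y)$ has mass $|x-y|$ and is uniform on a
sphere of diameter $|x-y|$. Let $n$ be a unit vector. By Archimedes' theorem,
the image of this measure under $u\mapsto n\cdot\Psi_1u$ is uniform on an
interval of length at least $|x-y|/\omega(\Psi_1)$. Consequently every
one-dimensional projection of $m=(\Psi_1)_\#Q^+(P_1,P_2)$ has a density
bounded by $\omega(\Psi_1)$.

Parametrize the sphere with diameter $[y,x]$ by $y+(n\cdot(x-y))n$. For
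$\varphi\ge0$ we obtain
\begin{align*}
\int\varphi\dd Q^+(m,\delta_y)
&=\frac1\pi\int_{\mathbb S^2}\!\int(n\cdot(x-y))_+\,
\varphi\big(y+(n\cdot(x-y))n\big)\dd m(x)\dd n\\
&\le\frac{\omega(\Psi_1)}\pi\int_{\mathbb S^2}\!\int_0^\infty
r\varphi(y+rn)\dd r\dd n
=\frac{\omega(\Psi_1)}\pi\int\frac{\varphi(u)}{|u-y|}\dd u .
\end{align*}
Take for $\varphi$ the indicator of $\Psi_2^{-1}E$, a set of volume at most
$\omega(\Psi_2)^3|E|$. By rearrangement the last integral is at most
$C\omega(\Psi_2)^2|E|^{2/3}$. Finally integrate against $P_3$.
\end{proof}

The following decomposition does not depend on the total rate of the jumps
generated by $\K$, which for the heavy species is of order $1/\e$.

\begin{theorem}\label{dec}
Let $\Theta,\varrho\ge1$, and let $P$ be a $1$-perturbed solution on
$[s-\Theta,s]$. Then $P_s=P^{\rm reg}+P^{\rm rem}$, where both measures are
positive and, for all Borel sets $E$,
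\[
P^{\rm reg}(E)\le Ce^{5\Lambda\varrho\Theta}|E|^{2/3},\qquad
\|P^{\rm rem}\|_0\le C\big(e^{-\Theta/2\Lambda}+\Theta\varrho^{-4}\big).
\]
\end{theorem}

\begin{proof}
\emph{Step 1.} Let $X$ be the minimal jump process on $[s-\Theta,s]$ with
initial law $P_{s-\Theta}$ and generator $Q(\cdot,P_r)^*+\K_r^*$. We call the
jumps of the first kind \emph{self-collisions}, and those of the second kind
\emph{kicks}. Iterating Duhamel's formula for \eqref{P} and dropping the
positive remainder shows that the law of $X_r$ is at most $P_r$.

By \eqref{lyap} and (P1), the generator applied to $\jb x^4$ is at most
$C\jb x^5$. Dynkin's formula, stopped on leaving the ball of radius $\varrho$,
therefore gives
\[
\mathbf P\big(\sup_r|X_r|>\varrho\big)\le C\Theta\varrho^{-4}.
\]
The jump rates are bounded on balls, so $X$ does not explode, and its law at
time $r$ is $P_r$. Self-collisions have intensity at least $1/\Lambda$. The
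probability that fewer than two of them occur is thus at most
$Ce^{-\Theta/2\Lambda}$.

Let $P^{\rm reg}$ be the law of $X_s$ restricted to the event that $X$ stays
in the ball and has at least two self-collisions. The bound on
$P^{\rm rem}=P_s-P^{\rm reg}$ follows. Decomposing according to the last two
self-collisions, we get
\begin{equation}\label{duh}
P^{\rm reg}\le\iint_{s-\Theta<r_1<r_2<s}
U_{s,r_2}Q^+\big(U_{r_2,r_1}Q^+(P_{r_1},P_{r_1}),P_{r_2}\big)\dd r_1\dd r_2 .
\end{equation}
Here $U_{r',r}$ is the evolution by kicks from time $r$ to time $r'$, killed
at a self-collision and on leaving the ball.

\emph{Step 2.} Consider a path contributing to $U_{r',r}$, with kicks at times
$\tau_i$ and marks $(y_i,R_i)$. With respect to
$\prod_i{\rm d}\tau_i\,\Gamma_{\tau_i}({\rm d}y_i)\,{\rm d}R_i$, it has weight
\[
\prod_i|X_{\tau_i-}-y_i|\;
\exp\Big(-\int_r^{r'}(\nu_{\Gamma_\tau}+\nu_{P_\tau})(X_\tau)\dd\tau\Big).
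\]
For $|x|\le\varrho$ we have $|x-y|\le|y|+\varrho$ and
$\nu_\Gamma(x)\ge\int(|y|+\varrho)\dd\Gamma-2\Lambda\varrho$. So the weight is
at most $e^{2\Lambda\varrho(r'-r)}$ times the density of the Poisson process
with intensity $(|y|+\varrho)\,\Gamma_\tau({\rm d}y)\,{\rm d}R\,{\rm d}\tau$.
This process does not depend on the starting velocity. Each of its points
defines an affine map $x\mapsto x'$ by \eqref{rule}. Let $\Psi$ be the
composition of these maps in order of time. Then for $m\ge0$
\[
U_{r',r}\,m\le e^{2\Lambda\varrho(r'-r)}\,\mathbf E\,\Psi_\#m .
\]
The linear part $(1-\alpha)I+\alpha R$ of each factor has its singular values
in $[|1-2\alpha|,1]$. Hence $1\le\omega(\Psi)^2\le(1+\chi)^N$, where $N$ is the
number of points. By (P2),
\[
\mathbf E\,\omega(\Psi)^2\le e^{\chi\mathbf EN}\le e^{2\Lambda\varrho(r'-r)}.
\]
We insert these bounds in \eqref{duh}, with independent maps on the two
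intervals, and apply Lemma~\ref{gain}. This gives
$P^{\rm reg}(E)\le C\Theta^2e^{4\Lambda\varrho\Theta}|E|^{2/3}$.
\end{proof}

Suppose that $P$ is a $1$-perturbed solution on $(-\infty,0]$, and let
$|E|\le e^{-l}$ with $l$ large. Choosing $\Theta=l^{1/5}$ and
$\varrho=l^{4/5}/(15\Lambda)$ gives $P_s(E)\le Cl^{-3}$. Thus $P_s$ has a
density $p_s$, and $\int_{\{p_s>e^l\}}p_s\le Cl^{-3}$. Where $p\le1$ we have
$p\log^2p\le p\jb x^2+Ce^{-\jb x/2}$. We conclude that
\begin{equation}\label{ll}
\int p_s\log^2p_s\dd x\le C\qquad(s\le0).
\end{equation}

\begin{lemma}\label{comp}
Let $P^n$ be $\eta_n$-perturbed solutions on $[-n,0]$, with $\eta_n\to0$. Then
there is a $0$-perturbed solution $P$ on $(-\infty,0]$ such that, along a
subsequence, $\|P^n_s-P_s\|_5\to0$ for every $s\le0$.
\end{lemma}

\begin{proof}
By (P1) and (P3), the functions $s\mapsto\int\varphi\dd P^n_s$ are
equi-Lipschitz for each $\varphi\in C_b^2$. Along a subsequence, $P^n_s$
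converges narrowly to some $P_s$ for every $s$. The moments of order less than
$6$ converge too, and $\nu_{P^n_s}\to\nu_{P_s}$ uniformly. The limit satisfies
(P1) with $\eta=0$, and it solves $\partial_sP=Q(P,P)+\beta\cS P$ weakly. The
right side is bounded in $\B_5$. So $P$ is Lipschitz in $\B_5$, and hence $C^1$
in $\B_4$. It is therefore a $0$-perturbed solution, and it has a density $p$.

Fix $s$ and $\zeta>0$. We apply Theorem~\ref{dec} and truncate the density of
the regular part. For large $n$ this gives functions $q^n$, uniformly bounded
and supported in a fixed ball, with $\|P^n_s-q^n\|_1\le\zeta$. By (A), the
functions $Q^+(q^n,q^n)$ lie in a compact subset of $L^1$. They are within
$C\zeta$ of $Q^+(P^n_s,P^n_s)$ in $\B_0$. Since $\zeta$ is arbitrary, the
latter sequence is relatively compact in $\B_0$. Its narrow limit is known, so
\[
\|Q^+(P^n_s,P^n_s)-Q^+(P_s,P_s)\|_0\to0 .
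\]

Let $\psi_s$ be obtained from $p_s$ by mollifying at scale $h$ and cutting off
smoothly at radius $1/h$. Then $u^n=P^n-\psi$ solves
\[
\partial_su^n=\K^nu^n-\nu_{P^n}u^n+Z^n,\qquad
Z^n=\K^n\psi-\nu_{P^n}\psi+Q^+(P^n,P^n)-\partial_s\psi .
\]
By (P3), $Z^n_s$ converges boundedly in $\B_0$ as $n\to\infty$, with limit
$\beta\cS\psi-\nu_P\psi+Q^+(P,P)-\partial_s\psi$. As $h\to0$ this limit tends
boundedly to zero, because $p$ solves the limit equation in $L^1$. Apply
\eqref{kato} with $k=0$ on $[s-\Theta,s]$, then let $n\to\infty$ and $h\to0$.
We get $\limsup_n\|P^n_s-P_s\|_0\le2e^{-\Theta/\Lambda}$ for every $\Theta$.
Interpolation with the sixth moments completes the proof.
\end{proof}

For $\beta=0$, the first part of the next theorem corresponds to the
nonexistence of nontrivial eternal solutions proved in \cite{LM2}.

\begin{theorem}\label{entry}
Every $0$-perturbed solution on $(-\infty,0]$ is identically equal to some
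$M_\theta$. For every $\zeta>0$ there are $\eta,\Theta>0$ such that every
$\eta$-perturbed solution on $[s-\Theta,s]$ satisfies
$\|P_s-M_{\theta(s)}\|_5\le\zeta$.
\end{theorem}

\begin{proof}
The second assertion follows from the first and Lemma~\ref{comp}, by
contradiction. We prove the first.

\emph{Step 1.} Let $p$ be such a solution, and put $\mathcal H(p)=\int p\log p$.
We justify the $H$-theorem. Let $l_n$ be the logarithm truncated to $[-n,n]$,
and let $\Phi_n$ be its primitive vanishing at $0$. Since $l_n$ is
nondecreasing, $\int l_n(p)\,\cS p\le0$. With $p=p(x)$, $p_*=p(y)$ and
$p'=p(x')$, we therefore have
\[
\frac{\rm d}{{\rm d}s}\int\Phi_n(p)\le
\iint|x-y|\,\E\,pp_*\big(l_n(p')-l_n(p)\big)\dd x\dd y .
\]
For $a,b\ge0$ and $m>0$ one has $ab\le a\log_+(a/m)+me^b$. Taking
$m=e^{-|x|^2-|y|^2}$ gives
\[
pp_*\log_+p'\le pp_*\big(\log_+p+\log_+p_*+|x|^2+|y|^2\big)+m(1+p').
\]
By \eqref{ll} and the Cauchy--Schwarz inequality, $\int\jb xp|\log p|\le C$.
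Also $m$ and $|x-y|$ are invariant under collisions. So the integrands above
have a common integrable upper bound. Fatou's lemma and symmetrization give
\[
\mathcal H(p_{s_2})-\mathcal H(p_{s_1})\le-\frac12\int_{s_1}^{s_2}\!\!\iint|x-y|\,
\E\Big(pp_*\log\frac{pp_*}{p'p_*'}-pp_*+p'p_*'\Big)\le0 .
\]

\emph{Step 2.} The temperature $\theta$ of $p$ is constant. Consider all
$0$-perturbed solutions on $(-\infty,0]$ with this temperature. This class is
invariant under shifts into the past, and it is sequentially compact by
Lemma~\ref{comp}. By \eqref{ll} and Vitali's theorem, the entropy at time $0$
is continuous on it. Let $q$ be a maximizer.

By Step~1 and maximality, $\mathcal H(q_s)$ is constant for $s\le0$. By (C) and
continuity in time, each $q_s$ is a Maxwellian. Its mean $u_s$ has constant
length, because its energy and entropy are constant. If $\beta=0$, then $u_s=0$
by (P1). If $\beta>0$, then
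\[
0=\frac{\rm d}{{\rm d}s}|u_s|^2=-2\beta\,u_s\cdot\int|x|x\,q_s\dd x .
\]
The map $x\mapsto|x|x$ is odd and strictly monotone, and $q_s$ is symmetric
about $u_s$. So again $u_s=0$.

The maximal entropy in the class is therefore $\mathcal H(M_\theta)$. But
$M_\theta$ is the unique minimizer of $\mathcal H$ among probability densities
with energy $3\theta$. Hence every member of the class equals $M_\theta$.
\end{proof}

\section{Rate of Convergence for Perturbed Solutions}\label{s4}

\begin{theorem}\label{lin}
There are $\eta_0,\lambda_0,\Theta_0,C>0$ with the following property. Let $P$
be an $\eta_0$-perturbed solution on $[s_0-\Theta_0,s]$, where $s\ge s_0$. Put
\[
u=P-M_\theta,\qquad Z=\K M_\theta-\partial_sM_\theta .
\]
Put $m=|\int x\dd P|$ if $\beta=0$, and $m=0$ if $\beta>0$. Then for
$0\le a\le\lambda_0$
\begin{multline*}
\|u_s\|_4+\int_{s_0}^se^{-a(s-r)}\|u_r\|_5\dd r\\
\le Ce^{-a(s-s_0)}\|u_{s_0}\|_4+C\int_{s_0}^se^{-a(s-r)}\big(\|Z_r\|_4+m_r\big)\dd r .
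\end{multline*}
\end{theorem}

Let $\Pi_\theta$ be the orthogonal projection in $L^2(M_\theta^{-1})$ onto
$\ker(\mathcal L_\theta+\beta\cS)$. This kernel is that of $\mathcal L_\theta$
if $\beta=0$, and is spanned by $M_\theta$ and $|x|^2M_\theta$ if $\beta>0$.
The projection is defined by moments, so it extends to $\B_2$. Write
\[
\T_\theta=\mathcal L_\theta-\Pi_\theta=K_\theta-\nu_\theta,\qquad
\nu_\theta=\nu_{M_\theta}.
\]
Fix $c_0>0$ such that $\nu_\theta\ge5c_0\jb x$ for all $\theta\in J$. The
operator $\K$ is controlled only on smooth functions. We therefore replace the
semigroup in the factorization of \cite{Mo,GMM} by a smooth approximation of
finite rank.

\begin{lemma}\label{split}
For each $\theta_0\in J$ there are a neighborhood $U$ of $\theta_0$, a
compactly supported function $\rho\ge0$ with $\int_0^\infty\rho\le c_0/8$, and
operators
\[
\Phi(\tau)u=\sum_{j=1}^n\phi_j(\tau)\int\chi_j\dd u\qquad(\tau\ge0)
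\]
with the following properties. The $\chi_j$ belong to $C_c(\R^3)$. The $\phi_j$
are $C^1$ and compactly supported in $\tau$, with values in a
finite-dimensional subspace of $C_c^\infty(\R^3)$. For all $\theta\in U$ and
$u\in\B_5$,
\begin{gather}
\|(K_\theta-\Phi(0))u\|_4\le\tfrac45\|\nu_\theta u\|_4,\label{sp1}\\
\|\Phi'(\tau)u-(\T_\theta+\beta\cS)\Phi(\tau)u\|_4\le\rho(\tau)\|u\|_0 .\label{sp2}
\end{gather}
\end{lemma}

\begin{proof}
The operators $K_\theta$ and $\nu_\theta$ from $\B_5$ to $\B_4$ are Lipschitz
in $\theta$. So it suffices to treat $\theta=\theta_0$, with $3/4$ in place of
$4/5$ and $c_0/16$ in place of $c_0/8$. We drop the index $\theta$.

We have $K\delta_y=2Q^+(M,\delta_y)-|\cdot-y|M-\Pi\delta_y$. The measure
$Q^+(M,\delta_y)$ is an average of images of $|\cdot-y|M$ under affine maps
that are almost surely invertible. Hence $K\delta_y$ is a function, and it
depends continuously on $y$ in $\B_4$. By \eqref{pov},
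\[
\limsup_{|y|\to\infty}\frac{\|K\delta_y\|_4}{\nu(y)\jb y^4}\le\frac23 .
\]
Choose $\chi_j\ge0$ with small supports and with $\sum\chi_j\le1$, equality
holding on a large ball. Choose $\psi_j\in C_c^\infty$ close in $\B_4$ to
$K\delta_y$ for $y$ in the support of $\chi_j$. Then
\[
\Big\|K\delta_y-\sum_j\chi_j(y)\psi_j\Big\|_4\le\tfrac34\nu(y)\jb y^4
\qquad(y\in\R^3).
\]
This gives \eqref{sp1}, provided that $\phi_j(0)=\psi_j$.

On $L^2(M^{-1})$ we have $\cS=-|x|(I-\mathsf P)$, where $\mathsf P$ is the
projection onto radial functions. So $-\nu+\beta\cS$ is self-adjoint and at
most $-5c_0$. By (B), $\T+\beta\cS$ is a compact perturbation of it, is
nonpositive, and has trivial kernel. By Weyl's theorem its spectrum is bounded
away from $0$. Therefore $h_j(\tau)=e^{\tau(\T+\beta\cS)}\psi_j$ and
$h_j'(\tau)$ decay exponentially in $L^2(M^{-1})$, and so also in
$L^1(\jb x^5{\rm d}x)$.

We approximate $h_j$ in $W^{1,1}\big((0,\infty);L^1(\jb x^5{\rm d}x)\big)$ by a
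function $\phi_j$ of the required form. A small correction makes
$\phi_j(0)=\psi_j$. Since $\T+\beta\cS$ is bounded from $\B_5$ to $\B_4$, the
integral of $\sum_j\|\phi_j'-(\T+\beta\cS)\phi_j\|_4$ can be made as small as
we wish. This gives \eqref{sp2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lin}]
\emph{Step 1.} Cover $J$ by finitely many neighborhoods $U_i$ from
Lemma~\ref{split}, with associated $\Phi_i$ and $\rho_i$. Let $[0,\Theta]$
contain the supports in $\tau$ of all of these. By \eqref{lyap}, $\theta$
varies slowly if $\eta_0$ is small. We can then choose a piecewise constant
index $i(r)$ such that $\theta(s)\in U_{i(r)}$ whenever $r\le s\le r+\Theta$.

The equation for $u$ is
\[
\partial_su=(\T_{\theta(s)}+\K_s)u+\tilde Z,\qquad
\tilde Z=Z+\Pi_\theta u+Q(u,u).
\]
Define $u^1$ and $u^2$ by
\[
u=u^1+u^2,\qquad u^2_s=\int_{s_0}^s\Phi_{i(r)}(s-r)u^1_r\dd r .
\]
This Volterra equation has a bounded kernel, so it has a unique continuous
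solution. Differentiating, we find
\begin{multline*}
\partial_su^1=\big(K_{\theta(s)}-\Phi_{i(s)}(0)-\nu_{\theta(s)}+\K_s\big)u^1+\tilde Z\\
+\int_{s_0}^s\big[(\T_{\theta(s)}+\K_s)\Phi_{i(r)}(s-r)
-\Phi_{i(r)}'(s-r)\big]u^1_r\dd r .
\end{multline*}

\emph{Step 2.} By \eqref{kato}, \eqref{lyap}, \eqref{sp1}, \eqref{sp2} and (P3),
\begin{multline*}
\frac{\rm d}{{\rm d}s}\|u^1\|_4\le-(c_0-C\eta_0)\|u^1\|_5+\|\tilde Z\|_4\\
+\int_{s_0}^s\big(\rho_{i(r)}(s-r)+C\eta_0\mathbf 1_{\{s-r\le\Theta\}}\big)
\|u^1_r\|_0\dd r .
\end{multline*}
Let $\lambda_0=\min\{c_0/8,1/\Theta\}$. We multiply by $e^{as}$ and integrate.
Since $e^{a\Theta}\le e$, the memory term contributes at most
$e(c_0/8+C\eta_0\Theta)\int e^{ar}\|u^1_r\|_0\dd r$. For small $\eta_0$ we
obtain
\[
e^{as}\|u^1_s\|_4+\frac{c_0}2\int_{s_0}^se^{ar}\|u^1_r\|_5\dd r
\le e^{as_0}\|u_{s_0}\|_4+\int_{s_0}^se^{ar}\|\tilde Z_r\|_4\dd r .
\]
By the definition of $u^2$, both $e^{as}\|u^2_s\|_4$ and
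$\int_{s_0}^se^{ar}\|u^2_r\|_5\dd r$ are at most
$C\int_{s_0}^se^{ar}\|u^1_r\|_0\dd r$. So $u$ satisfies the asserted estimate
with $\|\tilde Z\|_4$ in place of $\|Z\|_4+m$.

Finally, $u$ has zero mass and zero energy, so $\|\Pi_\theta u\|_4\le Cm$. Also
$\|Q(u,u)\|_4\le C\|u\|_0\|u\|_5$. By Theorem~\ref{entry} we can decrease
$\eta_0$ and choose $\Theta_0$ so that $\|u_r\|_0$ is as small as we wish on
$[s_0,s]$. The quadratic term is then absorbed by the left side.
\end{proof}

\section{The Three Epochs}\label{s5}

\begin{proof}[Proof of Theorem~\ref{th1}]
Existence and uniqueness are part of Lemma~\ref{mom}. Until the end of Step~3
we work on $[0,t^\sharp)$. For a given initial time $t_0$ we write
\[
I_a[y](t)=\int_{t_0}^te^{-a(t-r)}y(r)\dd r .
\]
Note that $\chi=4\e^2/(1-\e^2)^2$ both for $\alpha=\mu$ and for $\alpha=1-\mu$.

\emph{Step 1: the light species.} In the time $s=a_Lt$, the measure $F$ solves
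\eqref{P} with
\[
\alpha=\mu,\qquad\beta=n_H/a_L,\qquad\Gamma=\beta D_\e G .
\]
By Lemmas~\ref{mom}, \ref{exch} and \ref{cons}, it is a $C\e$-perturbed
solution for $t\ge1$, with $\Lambda$ independent of $\e$. Theorem~\ref{lin}
gives $t_1\ge1$ and $\lambda_1>0$, independent of $\e$, such that for
$t\ge t_0\ge t_1$ and $0\le a\le\lambda_1$
\begin{equation}\label{L}
\|f_t\|_4+I_a[\|f\|_5]\le Ce^{-a(t-t_0)}\|f_{t_0}\|_4+CI_a[\|Z_L\|_4].
\end{equation}
Since $\|Z_L\|_4\le C\e^2$, we deduce
\begin{equation}\label{L1}
\|f_t\|_4\le C(e^{-\lambda_1t}+\e^2)\qquad(t\ge t_1).
\end{equation}
The same bound holds for $\|f_t\|_3$ at all times $t\ge0$.

\emph{Step 2: the heavy species.} In the time $s=\e a_Ht$, the measure $G$
solves \eqref{P} with
\[
\alpha=1-\mu,\qquad\beta=0,\qquad\Gamma=(n_L/a_H)D_{1/\e}F .
\]
Condition (P2) holds because $\chi\int|y|\dd\Gamma\le C\e$. For $t\ge1/\e$,
\eqref{L1} gives $\|f\|_2\le C\e$. So the same three lemmas and \eqref{mean}
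show that $G$ is a $C\e$-perturbed solution for these times.

Theorem~\ref{lin} then applies from a time $t_2$ equal to a constant times
$1/\e$, and $t_2<t^\sharp$ by Lemma~\ref{exch}. We decrease $\lambda_1$ if
necessary, and from now on we take $t_0=t_2$. For $t\ge t_2$ and
$0\le a\le\lambda_1\e$ we have $at_2\le C$, and Lemma~\ref{src} and
\eqref{mean} give
\[
\|g_t\|_4+\e I_a[\|g\|_5]\le Ce^{-at}+C\e I_a[\|f\|_5]+C\e^3I_a[\|g\|_5+|d|].
\]
By \eqref{L}, \eqref{L1} and Lemma~\ref{src}, we also have
\[
\|f_t\|_4+I_a[\|f\|_5]\le C\e^2e^{-at}+C\e^2I_a[\|f\|_5+\|g\|_5+|d|].
\]
For small $\e$ these two inequalities imply
\begin{align}
\|g_t\|_4+\e I_a[\|g\|_5]&\le Ce^{-at}+C\e^3I_a[|d|],\label{g}\\
\|f_t\|_4+I_a[\|f\|_5]&\le C\e e^{-at}+C\e^2I_a[|d|].\label{f}
\end{align}

\emph{Step 3: the temperatures.} By Step~1, the remainder in \eqref{deq}
satisfies $\int_0^{t_2}|\mathcal E|\le C\e^2$. Together with \eqref{g} and
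\eqref{f}, this gives
\begin{equation}\label{E}
\int_0^te^{ar}|\mathcal E|\dd r\le C\e^2+C\e^4\int_0^te^{ar}|d|\dd r
\qquad(0\le a\le\lambda_1\e).
\end{equation}
Put $\lambda_2=\frac\kappa2(2A)^{-1/2}$ and $a_2=\lambda_2\e^2$, so that
$\kappa\e^2\sqrt{\theta_L}\ge2a_2$. By \eqref{deq} and \eqref{E},
\[
e^{a_2t}|d(t)|+a_2\int_0^te^{a_2r}|d|\dd r\le C+C\e^4\int_0^te^{a_2r}|d|\dd r .
\]
For small $\e$ the last term is absorbed, and we get
\begin{equation}\label{d}
|d(t)|\le Ce^{-a_2t},\qquad\int_0^te^{a_2r}|\mathcal E|\dd r\le C\e^2 .
\end{equation}

The function $D(t)=(T_L-T_H)(\e^2t)$ solves $\dot D=-\kappa\e^2\sqrt{T_L}\,D$,
where $T_L=\bar T+n_HD\ge1/A$. In particular $\e^2\int_0^\infty|D|\le C$.
Subtracting this equation from \eqref{deq} gives
\[
\frac{\rm d}{{\rm d}t}|d-D|\le(-2a_2+C\e^2|D|)\,|d-D|+|\mathcal E| .
\]
Since $d(0)=D(0)$, Gronwall's lemma and \eqref{d} yield
\begin{equation}\label{T}
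|\theta_L(t)-T_L(\e^2t)|+|\theta_H(t)-T_H(\e^2t)|\le C\e^2e^{-a_2t}.
\end{equation}
Both temperatures therefore stay above $1/A-C\e^2$. Hence $t^\sharp=\infty$
for small $\e$.

\emph{Step 4: conclusion.} For $t\le t_2$, the bounds
\eqref{main1}--\eqref{main2} follow from Step~1, \eqref{T} and the bound on the
energy. Let $t\ge t_2$, and take $a=\lambda_1\e$ in \eqref{g} and \eqref{f}. By
\eqref{d} we have $I_a[|d|]\le C\e^{-1}e^{-a_2t}$, so that
\[
\|g_t\|_4\le C\big(e^{-\lambda_1\e t}+\e^2e^{-a_2t}\big),\qquad
\|f_t\|_4\le Ce^{-a_2t}.
\]
With \eqref{T}, the first of these bounds proves \eqref{main2}.

Interpolation with the sixth moments gives $\|f\|_5+\|g\|_5\le Ce^{-a_2t/2}$,
and hence $\|Z_L\|_4\le C\e^2e^{-a_2t/2}$. We now use \eqref{L} with
$a=\lambda_1$, together with $\|f_{t_2}\|_4\le C\e^2$. This gives
$\|f_t\|_4\le C\e^2e^{-a_2t/2}$. With \eqref{T} it proves \eqref{main1}, for
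$\lambda=\min\{\lambda_1,\lambda_2/2\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Let $W(t)=\exp\big(\kappa\e^2\int_0^t\sqrt{\theta_L}\big)$. By \eqref{d} we
have $|\sqrt{\theta_L}-\sqrt{\bar T}|\le Ce^{-a_2t}$, and so
$ce^{\gamma t}\le W(t)\le Ce^{\gamma t}$.

For $|b|\le\gamma$ put $Y(t)=e^{bt}W(t)|d(t)|$. By \eqref{deq},
$|\dot Y-bY|\le Ce^{(\gamma+b)t}|\mathcal E|$ almost everywhere. Using
\eqref{E} with $a=\gamma+b$, we obtain
\[
\Big|Y(t)-d_0-b\int_0^tY\Big|\le C_1\e^2+C_1\e^4\int_0^tY,
\]
where $C_1$ does not depend on $b$. The choice $b=-C_1\e^4$ gives
$Y\le d_0+C_1\e^2$, and the choice $b=C_1\e^4$ gives $Y\ge d_0-C_1\e^2$.
Therefore
\[
c\,(d_0-C_1\e^2)\,e^{-(\gamma+C_1\e^4)t}\le|d(t)|\le Ce^{-(\gamma-C_1\e^4)t}.
\]
The lower bound of the theorem follows from
$\|F_t-M_{\bar T}\|_2\ge3n_H|d(t)|$. The upper bound is trivial for $t\le t_2$.
For $t\ge t_2$ it follows by inserting the upper bound on $|d|$ into \eqref{g}
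and \eqref{f} with $a=\lambda_1\e$.
\end{proof}

\end{document}
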